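\documentclass[12pt]{amsart}
\usepackage{amssymb,array}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\def\ZZ{\mathbb Z}\def\RR{\mathbb R}\def\PP{\mathbb P}\def\Oscr{\mathcal O}

\title[Stokes matrices of rank four]{Stokes matrices of rank four with quasi-unipotent monodromy and exceptional collections on Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We solve the Diophantine classification problem of Cecotti and Vafa in rank four. If $M$ is an upper unitriangular integer $4\times4$ matrix and the eigenvalues of $M^{-1}M^t$ are roots of unity, then $M$ is mutation equivalent to a member of one of five explicit families or to one of $34$ sporadic matrices. The list has no repetitions, except possibly among six of the sporadic matrices.

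As a consequence, a Fano threefold of Picard rank $1$ with an exceptional collection of length three is $\PP^3$, $Q_3$, $V_5$ or $V_{22}$. This proves a conjecture of Przyjalkowski for nine more families.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $M$ be a \emph{Stokes matrix}, that is, an upper unitriangular integer matrix, and let $S=M^{-1}M^t$ be its \emph{monodromy}. Such matrices record Euler forms of exceptional collections, intersections of vanishing cycles and soliton numbers of massive $N=2$ field theories. They are considered up to mutations and sign changes. We call $M$ \emph{cyclotomic} if the eigenvalues of $S$ are roots of unity. Cecotti and Vafa \cite{CV} showed that this condition is necessary for $M$ to come from a field theory, and posed the problem of classifying cyclotomic matrices. The same condition holds for full exceptional collections on smooth projective varieties, where $\pm S$ is unipotent \cite{BP}.

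In rank three the problem reduces to Markov's descent \cite{Markov} and is solved \cite{CV,HL}. In rank four there are twelve possible characteristic polynomials, and the following was known.
\begin{itemize}
\item De Thanhoffer de V\"olcsey and Van den Bergh \cite{dTVdB} classified the matrices with $S$ unipotent.
\item For $-S$ unipotent, Nogin \cite{Nogin} described the exceptional bases of $K_0(X)$ for $X=\PP^3,Q_3,V_5,V_{22}$. Recently Loginov and Orlov \cite{LO} proved that the matrices coming from geometric helices on noncommutative three-dimensional minifolds form five classes, of degrees $22,40,54,64,72$.
\item Fan and Whang \cite{FW} proved that there are finitely many classes when the characteristic polynomial has no multiple roots. This covers two of the twelve polynomials.
\end{itemize}
We treat all twelve, with no positivity or geometric hypothesis. Write
\[
[a,b,c,d,e,f]=\begin{pmatrix}1&a&b&c\\0&1&d&e\\0&0&1&f\\0&0&0&1\end{pmatrix}
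\]
and put
\begin{align*}
R_f(x,y)&=[2,-x,-y,-x,-y,-f]&&(f=0,1,2,\quad 0\le x\le y),\\
R'(x)&=[2,x,x,x,x,2]&&(x\ge1).
\end{align*}
A Dynkin diagram stands for the Stokes matrix with an entry $-1$ for each edge. We denote the cyclotomic polynomials by $\Phi_n$. The invariants $P,N$ are defined in \S\ref{sec:inv}.

\begin{theorem}[Theorem \ref{thm:main}, Proposition \ref{prop:distinct}]\label{thm:intro}
A Stokes matrix of rank four is cyclotomic if and only if it is equivalent to a matrix in the following table.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|>{\raggedright\arraybackslash}p{10.3cm}}
$\det(t-S)$&$(|P|,N)$&matrices\\\hline
$\Phi_1^4$&$(0,-4)$&$A_1^4$, $[2,2,4,0,2,2]$, $[n,2n,n,3,3,3]$ for $n\ge0$\\
$\Phi_1^2\Phi_6$&$(0,-3)$&$A_2A_1^2$, $[-2,0,1,4,4,2]$\\
$\Phi_1^2\Phi_4$&$(0,-2)$&$A_3A_1$, $[6,12,4,3,3,4]$\\
$\Phi_1^2\Phi_3$&$(0,-1)$&$D_4$\\
$\Phi_1^2\Phi_2^2$&$(0,0)$&$R_0(x,y)$, $[6,13,5,3,3,4]$, $[3,5,4,4,5,3]$\\
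$\Phi_6^2$&$(1,-2)$&$A_2^2$, $[4,2,3,1,2,0]$, $[5,8,4,4,4,3]$\\
$\Phi_{10}$&$(1,-1)$&$A_4$, $[-1,0,1,3,3,2]$, $[4,8,3,3,3,4]^*$, $[7,13,4,3,3,4]^*$, $[8,17,6,3,3,4]^*$, $[11,22,7,3,3,4]^*$, $[3,6,5,4,5,3]^*$, $[3,10,6,5,4,3]^*$\\
$\Phi_{12}$&$(1,0)$&none\\
$\Phi_4^2$&$(2,0)$&$[0,1,-1,1,1,0]$, $[3,2,2,1,2,0]$, $[6,10,5,4,4,3]$\\
$\Phi_2^2\Phi_6$&$(2,1)$&$R_1(x,y)$, $[5,9,3,3,3,4]$, $[13,27,9,3,3,4]$, $[6,6,4,4,6,3]$, $[3,6,5,5,6,3]$\\
$\Phi_3^2$&$(3,2)$&$[2,2,1,1,2,0]$, $[7,12,6,4,4,3]$\\
$\Phi_2^4$&$(4,4)$&$R_2(x,y)$, $R'(x)$, $[8,14,7,4,4,3]$, $[7,10,5,5,5,3]$, $[5,11,4,5,4,4]$, $[4,6,4,4,6,4]$, $[3,7,6,6,7,3]$
\end{tabular}
\end{center}
Two different matrices in the table are inequivalent, unless possibly both are starred.
\end{theorem}

The first row is the theorem of \cite{dTVdB}, which we use without reproving it. The five sporadic matrices in the last row represent the classes found in \cite{LO}. Our proof is independent of that paper.

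\begin{remark}
We do not determine which of the six starred matrices are equivalent to each other. We also do not discuss which matrices are realised by field theories.
\end{remark}

Here is an outline of the proof. Any three of the four basis vectors have a Markov invariant $\mu$. We fix three vectors for which $\mu$ is extremal and move the fourth one around them. This produces a sequence of entries of equivalent matrices, governed by a single cubic relation (Lemma \ref{lem:cubic}). If some $\mu$ is nonnegative, the relation lets us descend to $0\le\mu\le5$, where the equations can be solved directly. If every $\mu$ is negative, it gives a triple with $\mu\ge-32$, and a short search remains. That search is written out in Appendix \ref{sec:app}.

\subsection{Application to Przyjalkowski's conjecture}
For a smooth complex Fano threefold $X$ let $\omega(X)$ be the maximal length of an exceptional collection in $\mathcal D^b(X)$. Przyjalkowski \cite[\S1]{Prz} conjectured that, with an exception in genus $4$, this is the number of nodal fibres of a general Landau--Ginzburg model of $X$. In Picard rank $1$ he computed the latter number. It is $4$ for $\PP^3,Q_3,V_5,V_{22}$, where the conjecture is clear. It is $1$ for index one and genus at most $5$, and it is $2$ for the other nine families. The upper bound given in loc.\ cit.\ for arbitrary collections is $\omega(X)\le4$.

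\begin{theorem}[Theorem \ref{thm:fano}, Corollary \ref{cor:fano}]
Let $X$ be a Fano threefold of Picard rank $1$ other than $\PP^3,Q_3,V_5,V_{22}$. Then $\omega(X)\le2$. In particular Przyjalkowski's conjecture holds for all threefolds of index two and degree $1,2,3,4$, and of index one and genus $6,7,8,9,10$.
\end{theorem}

An exceptional triple gives only a numerical exceptional basis, which need not come from a helix. So the application needs the classification of all integer solutions. For genus at most $5$ we obtain only the bound $\omega(X)\le2$.

\section{Generalities}
\subsection{Mutations}
Let $\Lambda=\ZZ^4$ have basis $v_1,\dots,v_4$ and bilinear form $\chi$ with Gram matrix $M=[a,b,c,d,e,f]$. Put $(v,w)=\chi(v,w)+\chi(w,v)$, and let $L$ be the quotient of $\Lambda$ by the radical of this symmetric form. The reflections $s_i(w)=w-(v_i,w)v_i$ satisfy $s_1s_2s_3s_4=-S$.

The \emph{mutation} $\sigma_i$ replaces $(v_i,v_{i+1})$ by $(-s_iv_{i+1},v_i)$. It induces the Hurwitz action on the reflections. Two Stokes matrices are \emph{equivalent}, or in the same \emph{orbit}, if they are related by mutations, their inverses and sign changes of basis vectors.

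We call $r_1=(b,c)$ and $r_2=(d,e)$ the \emph{rows} of $M$. Both $\sigma_1$ and $\sigma_3$ fix $a$ and $f$. The first sends $(r_1,r_2)$ to $(ar_1-r_2,r_1)$, and the second replaces each row $(x,y)$ by $(fx-y,x)$. The basis $(s_1v_2,s_1v_3,s_1v_4,-v_1)$ shows that $M$ is equivalent to
\[
\rho M=[d,e,a,f,b,c].
\]

Put $Q_f(x,y)=x^2-fxy+y^2$.

\begin{lemma}\label{lem:pell}
Let $f\ge0$ and let $(x_j)_{j\in\ZZ}$ be integers with $x_{j-1}+x_{j+1}=fx_j$. Then $Q=Q_f(x_j,x_{j+1})$ is independent of $j$.
\begin{enumerate}
\item If $f\le1$ or $Q>0$, then $fx_jx_{j+1}\le0$ for some $j$.
\item If $Q<0$, all terms have the same sign. If they are positive, the smallest term $x$ and its smaller neighbour $y$ satisfy $x\le y\le fx/2$ and $(f-2)x^2\le-Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is trivial for $f=0$. For $f=1$ we have $x_{j+3}=-x_j$, and for $f=2$ the sequence is a nonconstant arithmetic progression. For $f\ge3$ we have $x_j=A\lambda^j+B\lambda^{-j}$ with $\lambda>1$ and $Q=-(f^2-4)AB$. This gives (1) and the first claim of (2). Finally $-Q_f(x,y)$ increases with $y$ on $[x,fx/2]$.
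\end{proof}

\subsection{The invariants}\label{sec:inv}
Define
\begin{align*}
P&=af-be+cd,\\
N&=a^2+b^2+c^2+d^2+e^2+f^2-abd-ace-bcf-def+acdf-4.
\end{align*}
Mutations preserve $P$ and $N$. A sign change of one vector reverses the sign of $P$ and preserves $N$. One has (see \cite[\S1]{FW})
\[
\det(t-S)=t^4+Nt^3+(P^2-2N-2)t^2+Nt+1,\qquad \delta:=\det(M+M^t)=P^2-4N.
\]
Write $P=k_1+k_2$, $N=k_1k_2$ and $k_i=\alpha_i+\alpha_i^{-1}$. The eigenvalues of $-S$ are $\alpha_1^{\pm1}\alpha_2^{\pm1}$. By Kronecker's theorem $M$ is cyclotomic if and only if $k_1,k_2\in[-2,2]$. This gives the twelve pairs $(|P|,N)$ of Theorem \ref{thm:intro}. For all of them $\delta\ge0$.

\begin{theorem}[{\cite[Theorem A]{dTVdB}}]\label{thm:surface}
If $(P,N)=(0,-4)$ and $M$ is not the identity matrix, then $M$ is equivalent to exactly one of $[2,2,4,0,2,2]$ and $[n,2n,n,3,3,3]$, $n\ge0$.
\end{theorem}

\subsection{Triples}
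A \emph{triple} of the orbit consists of three vectors of one of its bases. By mutating the remaining vector we can make them the last three. We then denote the triple by $(f;d,e)$ and put
\[
\mu=d^2+e^2+f^2-def=f^2+Q_f(d,e),\qquad u=\mu-2.
\]
Mutations inside a triple preserve $\mu$. They permute the three entries cyclically, and they replace an entry by the product of the other two minus itself, up to reordering. Sign changes reverse the signs of two entries.

\begin{lemma}\label{lem:triples}
Up to these operations every triple is of one of the following kinds.
\begin{enumerate}
\item $\mu\in\{0,1,2\}$, the triple spans a positive definite lattice, and $f=0$.
\item $\mu=0$ and the triple is $(3;3,3)$.
\item $\mu=4$ and the triple is $(2;l,l)$ with $l\ge0$.
\item $\mu=5$ and the triple is $(0;1,2)$.
\item $\mu=8$, and either the triple is $(0;2,2)$ or $f=1$.
\item Either $f=0$ and $\mu\ge9$, or $f=1$ and $\mu\ge13$, or $f\ge2$ and $\mu\ge f^3+3f^2$.
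\item $\mu<0$, all entries are at least $f\ge3$, and $\mu\le-f^2(f-3)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Minimise $|d|+|e|+|f|$, and let $f\ge0$ be an entry of smallest absolute value. If $def\le0$, then $\mu=d^2+e^2+f^2+|def|$. Listing the small values gives (1), (4), (5), (6), and (3) with $l\le1$.

Otherwise we may take the entries positive, say $f\le y\le z$. Minimality gives $2z\le fy$, so $f\ge2$. If $f=2$ then $y=z$, which is (3). If $f\ge3$ then $\mu\le f^2-(f-2)y^2\le-f^2(f-3)$, and $\mu=0$ only for $(3;3,3)$.
\end{proof}

\subsection{The cubic relation}
Put $T=-s_4s_3s_2$, and let $M_j$ be the Gram matrix of $(v_1,T^jv_2,T^jv_3,T^jv_4)$. Up to signs this basis is obtained by a power of the full twist of the last three vectors. So $M_j$ is equivalent to $M$, and it has the same $d,e,f$ and $P$. Let $a_j$ be its first entry.

\begin{lemma}\label{lem:cubic}
We have
\begin{gather}
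be-cd=af-P,\qquad bd+ce-cdf=a-a_1,\label{eq:bc}\\
a_{j-1}+ua_j+a_{j+1}=fP.\label{eq:rec}
\end{gather}
Any two consecutive terms $x,x'$ of the sequence $(a_j)$ satisfy
\begin{equation}\label{eq:cubic}
x^2+x'^2+uxx'-fP(x+x')+P^2+(u+2-f^2)(u-2-N)=0.
\end{equation}
Moreover the orbit contains a triple with entry $f$ whose invariant $u'$ satisfies
\begin{align}
u+u'&=f^2+N-xx',\label{eq:sum}\\
uu'&=(x-fP/2)^2+(x'-fP/2)^2+(f^2-2)(N+2-P^2/2).\label{eq:prod}
\end{align}
\end{lemma}
\begin{proof}
Expanding the reflections gives
\[
a_1=a-bd-ce+cdf,\qquad a_{-1}=a-aQ_f(d,e)+bd+ce-bef.
\]
This proves \eqref{eq:bc} and \eqref{eq:rec}. For the rest we may take $(x,x')=(a,a_1)$. Let $u'$ belong to the triple $(v_1,v_3,v_4)$. Then \eqref{eq:sum} restates the definition of $N$. Now use the composition identity
\[
Q_f(b,c)\,Q_f(d,e)=Q_f(bd+ce-cdf,\ be-cd).
\]
Its left side is $(u'+2-f^2)(u+2-f^2)$ and its right side is $Q_f(a-a_1,af-P)$. Eliminating $u'$ by \eqref{eq:sum} gives \eqref{eq:cubic}. Finally \eqref{eq:prod} follows from \eqref{eq:cubic} and \eqref{eq:sum}.
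\end{proof}

\begin{remark}\label{rem:moves}
If $Q_f(d,e)\ne0$, then \eqref{eq:bc} determines $b$ and $c$. The mutation $\sigma_3$ does not change the sequence $(a_j)$. After $\sigma_1^{-1}$ the new $a_1$ is the old $a_{-1}$, by the formulas above. So the new last triple has invariant $f^2+N-u-aa_{-1}$.
\end{remark}

\begin{remark}
Fan and Whang \cite{FW} relate Stokes matrices of rank four to $\mathrm{SL}_2$-local systems on a twice punctured torus. In those terms \eqref{eq:cubic} is Fricke's relation for a four-holed sphere. We will not need this.
\end{remark}

\section{Orbits containing a triple with $\mu\ge0$}\label{sec:pos}
In \S\ref{sec:pos} and \S\ref{sec:neg} we assume that $M$ is cyclotomic and $(P,N)\ne(0,-4)$. Thus $|P|\le4$ and $-3\le N\le4$.

\subsection{Small triples}
\begin{proposition}\label{prop:repeat}
If $a=2$ and $r_1=r_2$, then $M$ is equivalent to some $R_f(x,y)$ or $R'(x)$.
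\end{proposition}
\begin{proof}
Here $P=2f$, so after a sign change $-2\le f\le0$. The vectors $v_1,v_2$ have the same image $v$ in $L$, and $M$ depends only on the images of the basis vectors.

Mutate $v_1,v_2$ to the right through $v_3$, and then $v_3$ to the right through both. This replaces $v$ by $s_3v$ and fixes the images of $v_3,v_4$. Conjugating this move by $\sigma_3$, we can also replace $v$ by $s_4v$. We can also replace $v$ by $-v$. The group $\langle s_3,s_4\rangle$ acts as a Weyl group of type $A_1^2$, $A_2$ or $\widetilde A_1$. So we can reach $(v,v_3)\le0$ and $(v,v_4)\le0$, unless $f=-2$ and $(v,v_3+v_4)=0$. The exception gives $R'(x)$ or $R_2(0,0)$. Finally, passing from $(v,v_3,v_4)$ to $(s_3v,s_3v_4,s_3v_3)$ interchanges $x$ and $y$.
\end{proof}

\begin{proposition}\label{prop:definite}
If the orbit contains a positive definite triple, then it contains a Dynkin diagram, $[0,1,-1,1,1,0]$, or a matrix as in Proposition \ref{prop:repeat}.
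\end{proposition}
\begin{proof}
Since $\delta\ge0$, the symmetric form is positive semidefinite. If an entry $\pm2$ occurs in the orbit, we may assume $a=2$. Then $v_1-v_2$ is in the radical, so $r_1=r_2$. Hence assume that all entries in the orbit are $0$ or $\pm1$, and that $f=0$.

If the graph of nonzero entries is a forest, it is a Dynkin diagram. All signs and orderings of a forest are equivalent, by sign changes, $\rho$ and swaps of adjacent orthogonal vectors.

Let $a=1$. The mutation $\sigma_1$ acts on $(b,d)$ and on $(c,e)$ by $(x,y)\mapsto(x-y,x)$. Each pair has both coordinates nonzero in at most one of three consecutive steps. So at some step the graph is a forest.

Let $a=0$. If the graph is not a forest, then up to signs $M=[0,1,\pm1,1,1,0]$. For the sign $+$, the matrix $\sigma_3\sigma_1\rho M$ has an entry $2$.
\end{proof}

\begin{proposition}\label{prop:markov}
The orbit does not contain the triple $(3;3,3)$.
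\end{proposition}
\begin{proof}
With $r=a-b+c$ we would have $P=3r$ and $N+4=r^2+r(a+c)-(a-c)^2$. If $r=0$ then $N\le-4$. If $r=\pm1$ then $N$ is odd, whereas $|P|=3$ forces $N=2$.
\end{proof}

\begin{proposition}\label{prop:four}
If the orbit contains a triple with $\mu=4$, then it contains $[-1,0,1,3,3,2]$, $[-2,0,1,4,4,2]$, or a matrix as in Proposition \ref{prop:repeat}.
\end{proposition}
\begin{proof}
Take the triple $(2;l,l)$ and put $s=c-b$. Then $P=2a+ls$ and $N=a^2+als+s^2$, so $\delta=(l^2-4)s^2$.

If $s=0$, then $\rho^2M$ is as in Proposition \ref{prop:repeat}. If $l=2$, then $\sigma_2$ and $\sigma_3$ preserve the triple and act on $(b-a,c-b)$ by the two elementary transvections. The Euclidean algorithm then leads to $s=0$.

Otherwise $\delta\in\{1,4,5,8,9,12\}$, so $s=\pm1$ and $l\in\{3,4\}$. By a sign change and a power of $\sigma_3$ we get $(b,c)=(0,1)$. If $l=4$, then $P=0$ and $a=-2$. If $l=3$, then $(P,a)=(1,-1)$ or $(-1,-2)$. In the first case $a_1=2$, so changing the sign of $v_1$ in $M_1$ leads to the second.
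\end{proof}

\begin{proposition}\label{prop:five}
If the orbit contains a triple with $\mu=5$ and none with $\mu=4$, then it contains $[a,2,a-1,1,2,0]$ with $a\in\{2,3,4\}$.
\end{proposition}
\begin{proof}
Take the triple $(0;1,2)$. The sequence $(-1)^ja_j$ satisfies the recursion of Lemma \ref{lem:pell} with coefficient $3$. For $t=-a_1$, equations \eqref{eq:cubic} and \eqref{eq:bc} read
\[
-Q_3(a,t)=P^2+5-5N,\qquad 5b=a+t-2P,\qquad c=2b+P.
\]
We may shift the sequence and assume $a>0$, so Lemma \ref{lem:pell}(2) lists the solutions. There are none for $(|P|,N)=(1,0),(0,-1),(0,-2)$, where $-Q_3=6,10,15$. In the other cases the integrality of $b$ fixes the sign of $P$:
\[
\begin{array}{c|c|c|l}
(|P|,N)&-Q_3&(a,t)&M\\\hline
(4,4)&1&(1,1)&[1,2,0,1,2,0]\\
(2,1)&4&(2,2)&[2,0,2,1,2,0]\\
(0,0)&5&(2,3)&[2,1,2,1,2,0]\\
(1,-1)&11&(3,4),\ (3,5)&[3,1,3,1,2,0],\ [3,2,3,1,2,0]\\
(0,-3)&20&(4,6)&[4,2,4,1,2,0]\\
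(3,2),(2,0),(1,-2)&4,9,16&a=t=2,3,4&[a,2,a-1,1,2,0]
\end{array}
\]
In the first line $(v_1,v_2,v_3)$ has $\mu=4$. In the next four lines $(v_1,v_2,v_4)$ has $\mu=4$.
\end{proof}

\subsection{The descent}
\begin{proposition}\label{prop:descent}
If the orbit contains a triple with $\mu\ge0$, then it contains one with $0\le\mu\le5$.
\end{proposition}
\begin{proof}
Suppose not. Take a triple with the smallest nonnegative $\mu$, in the form (5) or (6) of Lemma \ref{lem:triples}. Then $u\ge6$ and $u\ge f^3+3f^2-2$. Arrange that $a=a_0\ge0$ has the smallest absolute value among the $a_j$.

Since $|N+2-P^2/2|\le2$, equation \eqref{eq:prod} gives $uu'\ge-2|f^2-2|>-u$. So $u'\ge0$, and by minimality $u'\ge u$. Hence \eqref{eq:sum} gives
\[
-aa_{\pm1}\ge W:=2u-f^2-N>0.
\]
Thus $a\ge1$. Put $t=\min(-a_1,-a_{-1})$ and $h=W/a$. By \eqref{eq:rec} and \eqref{eq:cubic},
\begin{gather}
\max(a,h)\le t\le(ua-fP)/2,\label{eq:range}\\
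t(ua-fP-t)=a^2-fPa+P^2+(u+2-f^2)(u-2-N).\label{eq:t}
\end{gather}

\emph{Case $a=1$.} Then \eqref{eq:range} gives $3u\le2f^2+4f+8$, contrary to the lower bounds on $u$.

\emph{Case $a=2$.} Put $(x,y)=r_1-r_2$. The definitions of $P$ and $N$ give
\[
Q_f(x,y)=(f-k_1)(f-k_2)\le(f+2)^2,\qquad xe-yd=2f-P.
\]
The triple $(v_1,v_2,v_3)$ has invariant $4+x^2$. So every term $x_j$ of the sequence generated from $(x,y)$ by $\sigma_3$ satisfies $x_j^2\ge\mu-4$. If Lemma \ref{lem:pell}(1) applies, then $(f+2)(\mu-4)\le(f+2)^2$. This means $\mu\le f+6$, which is false. Otherwise $f=2$ and $x=y$. Then $\mu=4+(d-e)^2\ge20$, so $|4-P|=|x(e-d)|\ge16$, which is also false.

\emph{Case $a\ge3$.} The left side of \eqref{eq:t} increases with $t$ up to $(ua-fP)/2$. Replacing $t$ by $a$ gives
\[
(u-2)a^2\le P^2+(u+2)(u-2-N)\le(u+1)(u+2),
\]
so $a^2\le u+8$. Replacing $t$ by $h$ gives
\begin{equation}\label{eq:ii}
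u^2\le h^2+a^2+fP(h-a)+P^2+(f^2-2)(N+2).
\end{equation}

Let $u\ge7$, so that we are in case (6) of Lemma \ref{lem:triples}. From $W\ge2u-f^2-4$ and $a\le\lfloor\sqrt{u+8}\rfloor$ we get $h\ge3$. Since $ah=W$, it follows that $h^2+a^2\le W^2/9+9$ and $|h-a|\le W/3-3$. Also $P^2+(f^2-2)(N+2)\le4+6f^2$. Therefore
\[
u^2\le(W/3+2f)^2+2f^2-12f+13,\qquad W\le2u+3-f^2.
\]
The right side is at most $(2u+3)^2/9+13$ if $f=0$, at most $(2u+8)^2/9+3$ if $f=1$, and at most $(2u+12)^2/9+u$ if $f\ge2$. These bounds are less than $u^2$, since $u\ge7$, $11$ and $18$ respectively.

Let $u=6$. Then $a=3$ and $f\le1$. Among the eleven pairs $(|P|,N)$, inequality \eqref{eq:ii} holds only for $(0,-3)$ with $f=0$, and there it is an equality. Thus $r_2=(2,2)$ and $\{a_1,a_{-1}\}=\{-5,-13\}$. By \eqref{eq:bc}, $r_1$ is $(2,2)$ or $(4,4)$. In both cases $(v_1,v_2,v_3)$ has $\mu=5$, a contradiction.
\end{proof}

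\section{Orbits in which all triples have $\mu<0$}\label{sec:neg}
In this section every triple of the orbit has $\mu<0$. Then every entry has absolute value at least $3$, because $Q_f\ge0$ for $|f|\le2$. We write $U=-u=2-\mu$.

\subsection{The triple $(4;3,3)$}
\begin{proposition}\label{prop:U4}
If the orbit contains the triple $(4;3,3)$, then it contains $[a,b,c,3,3,4]$, where $(a,b,c)$ is one of
\begin{gather*}
(6,12,4),\quad(6,13,5),\quad(5,9,3),\quad(13,27,9),\\
(4,8,3),\quad(7,13,4),\quad(8,17,6),\quad(11,22,7).
\end{gather*}
\end{proposition}
\begin{proof}
Since $P=4a-3b+3c$, the numbers $x_j=(a_j+2P)/3$ are integers. Lemma \ref{lem:cubic} gives $x_{j-1}+x_{j+1}=4x_j$ and
\[
-Q_4(x_0,x_1)=P^2+2N+12,\qquad 2c=3x_0+x_1-3P,\qquad b=c+4x_0-3P.
\]
We may assume $x_j>0$. In the order of the rows of Theorem \ref{thm:intro}, omitting the first, $P^2+2N+12$ equals $6,8,10,12,9,11,13,16,18,25,36$. The form $-Q_4$ is equivalent to $3X^2-Y^2$, so reduction modulo powers of $3$ excludes all values except $8,12,18,11$. By Lemma \ref{lem:pell}(2), after a shift $(x_0,x_1)$ is respectively $(2,2)$, $(2,4)$, $(3,3)$, and $(2,3)$ or $(3,2)$. Taking both signs of $P$ gives the list.
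\end{proof}

\subsection{The remaining orbits}
Suppose now that $(4;3,3)$ does not occur. We make the following choices.
\begin{itemize}
\item $f\ge3$ is the smallest absolute value of an entry in the orbit.
\item $(f;d,e)$ has the smallest $U$ among the triples with this $f$. Using $\sigma_3$ and signs, $\{d,e\}=\{x,y\}$ with $f\le x\le y\le fx/2$.
\item $a=a_0\ge f$ has the smallest absolute value among the $a_j$.
\end{itemize}
Then $U\ge9$, and $U\ge2+f^2(f-3)$ by Lemma \ref{lem:triples}. By \eqref{eq:sum} and the minimality of $U$, we have $aa_{\pm1}\ge W:=2U+f^2+N$. So $t=\min(a_1,a_{-1})$ satisfies
\begin{gather}
f\le a\le t\le(Ua+fP)/2,\qquad at\ge W,\label{eq:nrange}\\
Uat-a^2-t^2+fP(a+t)=C:=P^2+(U-2+f^2)(U+2+N).\label{eq:nt}
\end{gather}
The left side of \eqref{eq:nt} increases with $t$ up to $(Ua+fP)/2$. In particular
\begin{equation}\label{eq:abound}
(U-2)a^2+2fPa\le C.
\end{equation}

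\begin{lemma}\label{lem:bound}
Either $f=4$, $(|P|,N)=(4,4)$ and $U\le30$, or $f=3$ and $(|P|,N)$ and $U$ are as follows.
\[\small
\begin{array}{c|ccccccccc}
(|P|,N)&(4,4)&(3,2)&(2,1)&(2,0)&(1,0)&(1,-1)&(1,-2)&(0,0)&(0,-1)\\\hline
U\le&34&27&22&20&16&14&13&12&10
\end{array}
\]
\end{lemma}
\begin{proof}
The function $g(x)=UW-x^2-W^2/x^2-f|P|(x+W/x)$ increases on $[f,\sqrt W]$. If $a^2\le W$, replacing $t$ by $W/a$ in \eqref{eq:nt} gives $C\ge g(a)$. If $a^2>W$, then \eqref{eq:abound} gives $C\ge g(\sqrt W)$, because $(U-2)x^2-2f|P|x$ increases for $x\ge f$. In both cases $C\ge g(f)$, which expands to
\begin{equation}\label{eq:star}
U^2\le\frac{(2U+N)^2}{f^2}+(2+|P|)(2U+N)+f^2(4+N+2|P|)+P^2-2N-4.
\end{equation}
For $f=3$ this gives the table.

For $f=4$ we have $U\ge18$. Then \eqref{eq:star} gives $|P|\ge2$, with $U\le30$ if $|P|=4$ and $U\le24$ otherwise. But $U\le24$ forces the triple $(4;4,4)$, and then $4$ divides $P$.

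For $f\ge5$ we have $U\ge52$ and $f^2\le(U-2)/2$. The right side of \eqref{eq:star} is then at most $(2U+4)^2/25+20U+12$, which is less than $U^2$.
\end{proof}

\begin{proposition}\label{prop:search}
The orbit contains one of the matrices in the following table.
\[
\begin{array}{c|c|c|c|l}
f&U&(P,N)&(a,t)&M\\\hline
3&9&(4-a,2a-12)&a=t=5,6,7,8&[a,2a-2,a-1,4,4,3]\\
3&12&(0,0)&(3,11)&[3,5,4,4,5,3]\\
3&12&(-1,-1)&(3,14)&[3,6,5,4,5,3],\ [3,10,6,5,4,3]\\
3&13&(-2,1)&(6,6)&[6,6,4,4,6,3]\\
3&18&(-4,4)&(7,7)&[7,10,5,5,5,3]\\
3&22&(-2,1)&(3,18)&[3,6,5,5,6,3]\\
3&34&(-4,4)&(3,27)&[3,7,6,6,7,3]\\
4&25&(-4,4)&(5,14)&[5,11,4,5,4,4]\\
4&30&(-4,4)&(4,20)&[4,6,4,4,6,4]
\end{array}
\]
\end{proposition}
\begin{proof}
Lemma \ref{lem:bound} and \eqref{eq:abound} leave finitely many $(f,U,P,N,a)$. By \eqref{eq:nt} the number
\begin{equation}\label{eq:disc}
D=(U+2)\bigl((U-2)(a^2-4)+2fPa-4f^2-4N\bigr)+(f^2-4)\delta
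\end{equation}
is a square, and $2t=Ua+fP-\sqrt D$. The values of $D$ are listed in Appendix \ref{sec:app}. The squares with $at\ge W$ are those in the table and one more: $f=3$, $U=13$, $(P,N)=(-1,-1)$, $(a,t)=(3,13)$.

We recover $M$ from \eqref{eq:bc}. If $t=a$, a shift of the sequence lets us assume $t=a_1$. If $at=W$, the same holds by Remark \ref{rem:moves}, since $\sigma_1^{-1}$ preserves $U$ when $t=a_{-1}$. This covers all cases except $(P,N)=(-1,-1)$, where we try both values of $a_1$.

For $f=3$ the two orders of $\{d,e\}=\{4,6\}$ are related by $\sigma_3$. In every other case with $d\ne e$, exactly one order makes $b$ and $c$ integral. This gives the matrices in the table. The additional case gives $[3,5,5,4,6,3]$ and $[3,7,8,4,6,3]$. In both, $(v_1,v_2,v_3)$ has an entry $3$ and $U=12$, which contradicts minimality.
\end{proof}

\section{The classification}
\subsection{Main result}
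\begin{theorem}\label{thm:main}
A Stokes matrix of rank four is cyclotomic if and only if it is equivalent to a matrix in the table of Theorem \ref{thm:intro}.
\end{theorem}
\begin{proof}
The listed matrices have the stated invariants, so they are cyclotomic. Conversely, by Theorem \ref{thm:surface} we may assume $(P,N)\ne(0,-4)$. If some triple has $\mu\ge0$, then Proposition \ref{prop:descent} and Lemma \ref{lem:triples} put us in the situation of Propositions \ref{prop:repeat}--\ref{prop:five}. Otherwise Proposition \ref{prop:U4} or Proposition \ref{prop:search} applies.
\end{proof}

\subsection{Distinguishing the orbits}\label{sec:dist}
The lattice $L$ is an invariant of the orbit. If it has rank $3$, the adjugate of $M+M^t$ is $(\det L)\,\nu\nu^t$, where $\nu$ generates the radical. So $|\det L|$ is the greatest common divisor of the four numbers $2(4-\mu)$ attached to the triples in a basis. The sporadic matrices with $\delta=0$ have signature $(1,2)$. In the order of the table, their values of $\det L$ are
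\begin{equation}\label{eq:dets}
\Phi_1^2\Phi_2^2:\ 12,28;\qquad\Phi_2^2\Phi_6:\ 12,12,30,48;\qquad\Phi_2^4:\ 22,40,54,64,72.
\end{equation}
For $R_f(x,y)$ and $R'(x)$, either $L$ has rank at most $2$ or $v_3,v_4$ span a positive semidefinite plane in $L$. So the signature is not $(1,2)$.

\begin{proposition}\label{prop:distinct}
Two different matrices in the table of Theorem \ref{thm:intro} are inequivalent, unless possibly both are starred.
\end{proposition}
\begin{proof}
It suffices to compare matrices in the same row. The first row is covered by Theorem \ref{thm:surface}.

\emph{The families.} If $R_f(x,y)$ has $L$ of rank $3$, then $v_2,v_3,v_4$ are simple roots for a symmetric generalised Cartan matrix with off-diagonal entries $-x,-y,-f$. Its set of real roots in $L$ is unchanged by mutations, and it determines the Cartan matrix up to permutation \cite[\S5.9]{Kac}. So $x$ and $y$ are determined. The members with $L$ of smaller rank are $R_0(0,2)$, $R_1(1,1)$, $R_2(0,0)$ and $R'(x)$. They are distinguished by the row and by the rank and determinant of $L$.

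\emph{Sporadic matrices with $\delta=0$.} By \eqref{eq:dets} only $[5,9,3,3,3,4]$ and $[13,27,9,3,3,4]$ remain to be compared. In signature $(1,2)$, all entries are positive exactly when the $v_i$ lie in one component of the positive cone. The maps $-s_i$ preserve that component, so mutations preserve positivity. Hence equivalent positive matrices have the same $P$. Here $P=2$ and $P=-2$.

\emph{Matrices with $\delta>0$.} Each row has at most one positive definite matrix, and the others have signature $(2,2)$. This settles the rows with $P=0$. In the other rows consider the quadratic form
\[
B(v)=(v,Av),\qquad A=-S-S^{-1}-N/2,
\]
which depends only on $(\Lambda,\chi)$. We claim that it is semidefinite. For $\Phi_{10}$, the space $\Lambda_\RR$ is an orthogonal sum of two invariant definite planes of opposite signs. On them $A$ acts by the opposite scalars $\pm\sqrt5/2$. For $\Phi_3^2,\Phi_4^2,\Phi_6^2$ we have $A^2=0$, so $B$ descends to the space $\Lambda_\RR/\ker A$ of dimension at most $2$. There it is invariant under a rotation without real eigenvalues, which proves the claim.

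Expanding the reflections gives $(v_1,s_1s_2s_3s_4v_1)=N-u$, so $B(v_1)=N-2u$. In each of these rows one indefinite matrix has $u\ge2$, so its $B$ is negative semidefinite and nonzero. The other indefinite matrices have $u\le-4$, so their $B$ is positive semidefinite. Apart from the starred matrices there is only one of the latter in each row.
\end{proof}

\section{Exceptional collections on Fano threefolds}
\begin{theorem}\label{thm:fano}
Let $X$ be a smooth complex Fano threefold of Picard rank $1$. If $\mathcal D^b(X)$ contains an exceptional collection of length three, then $X$ is $\PP^3$, $Q_3$, $V_5$ or $V_{22}$.
\end{theorem}
\begin{proof}
Write $-K_X=mH$, where $H$ generates the Picard group. Let $\ell$ be a line on $X$, so that $H\cdot\ell=1$ (see \cite{IP}). The numerical Grothendieck group $\Lambda$ has rank $4$. Put $[\Oscr_H]=[\Oscr_X]-[\Oscr_X(-H)]$. On the classes of $\Oscr_X,\Oscr_H,\Oscr_\ell,\Oscr_{\mathrm{pt}}$ the Euler form $\chi$ vanishes below the antidiagonal and equals $\pm1$ on it. So these classes form a basis, and $\chi$ is unimodular.

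The Serre operator is $S=-(-\otimes\omega_X)$, with characteristic polynomial $\Phi_2^4$. The determinant $\det(\chi-\chi^t)=16\det\chi$ of a skew-symmetric matrix is a square, so $\det\chi=1$.

An exceptional triple spans a sublattice of determinant $1$. Its orthogonal is therefore generated by a vector $v$ with $\chi(v,v)=1$. Thus $\Lambda$ has a basis whose Gram matrix is a Stokes matrix with $\det(t-S)=\Phi_2^4$.

By Serre duality $(v,w)=\chi(v,\,w-w\otimes\omega_X)$. So the class of a point lies in the radical. On $\Oscr_X,\Oscr_H,\Oscr_\ell$ the symmetric form has matrix
\[
\begin{pmatrix}2&*&m\\ *&-mH^3&0\\ m&0&0\end{pmatrix}.
\]
Hence $L$ has signature $(1,2)$ and determinant $m^3H^3=(-K_X)^3$. By Theorem \ref{thm:main} and \S\ref{sec:dist} we get $(-K_X)^3\in\{22,40,54,64,72\}$. In Iskovskikh's classification \cite{IP} these degrees occur only for $V_{22}$, $V_5$, $Q_3$ and $\PP^3$.
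\end{proof}

\begin{corollary}\label{cor:fano}
Let $X$ be a Fano threefold of Picard rank $1$, either of index two and degree $H^3\le4$, or of index one and genus $6\le g\le10$. Then $\omega(X)=2$.
\end{corollary}
\begin{proof}
Theorem \ref{thm:fano} gives $\omega(X)\le2$. In index two $(\Oscr_X,\Oscr_X(H))$ is an exceptional pair. In the stated genera $\Oscr_X$ is known to extend to an exceptional pair, see \cite[\S2]{Prz} and the references there.
\end{proof}

\appendix
\section{The finite search}\label{sec:app}
Within the bounds of Lemma \ref{lem:bound} the triples are the following.
\[\small
\begin{array}{c|ccccccccc|ccc}
f&3&3&3&3&3&3&3&3&3&4&4&4\\
\{d,e\}&4,4&4,5&4,6&5,5&5,6&5,7&6,6&6,7&&4,4&4,5&4,6\\
U&9&12&13&18&22&24&29&34&&18&25&30
\end{array}
\]
We use two necessary conditions. First, $af\equiv P\pmod{\gcd(d,e)}$ by \eqref{eq:bc}. Second, $(f^2-4)\delta$ is a square modulo $U+2$ by \eqref{eq:disc}. The first excludes $U=29$. The second excludes $\delta=1,4,9$ for $U=12$, $\delta=1,4$ for $U=13$, and $\delta=1$ for $U=22,24$.

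The table lists $D$ for all remaining $a\ge f$ satisfying \eqref{eq:abound}, in increasing order of $a$. A factor in front of a bracket multiplies every entry. Entries for which $D$ is a square are bold. A dagger marks those with $at<W$.

\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|l|l}
$(f,U)$&$(|P|,N)$&$P\le0$&$P>0$\\\hline
$(3,9)$&$(4,4)$&$a=4,8$: $-704,\mathbf{1936}$&$a=4$: $1408$\\
&$(3,2)$&$a=3,7$: $-688,\mathbf{1600}$&\\
&$(2,1)$&$a=6$: $1232$&\\
&$(2,0)$&$a=6$: $\mathbf{1296}$&\\
&$(1,0)$&$a=5$: $896$&$a=3$: $192$\\
&$(1,-1)$&$a=5$: $960$&$a=3$: $\mathbf{256}^\dagger$\\
&$(1,-2)$&$a=5$: $\mathbf{1024}$&$a=3$: $320$\\
&$(0,0)$&$a=4$: $528$&\\
&$(0,-1)$&$a=4$: $592$&\\\hline
$(3,12)$&$(4,4)$&$a\le7$: $28(-37,-14,19,62,115)$&$a\le4$: $28(35,82)$\\
&$(2,1)$&$a\le6$: $28(-13,16,55,104)$&$a\le4$: $28(23,64)$\\
&$(1,-1)$&$a\le5$: $\mathbf{25},921,2097$&$a\le4$: $\mathbf{529}^\dagger,1593$\\
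&$(0,0)$&$a\le5$: $28(\mathbf7,42,87)$&\\\hline
$(3,13)$&$(4,4)$&$a=4,6$: $15(-16,156)$&$a=4$: $15(176)$\\
&$(2,1)$&$a=4,6$: $15(44,\mathbf{240})$&$a=4$: $15(140)$\\
&$(1,-1)$&$a=3,5$: $\mathbf{100},2560$&$a=3$: $640$\\
&$(1,-2)$&$a=3,5$: $180,2640$&$a=3$: $720$\\\hline
$(3,18)$&$(4,4)$&$a=7$: $\mathbf{10000}$&$a=3$: $2000$\\
&$(3,2)$&$a=4$: $1525$&\\
&$(2,1)$&$a=6$: $8000$&$a=4$: $4000$\\
&$(2,0)$&$a=6$: $\mathbf{8100}^\dagger$&$a=4$: $4100$\\\hline
$(3,22)$&$(4,4)$&$a\le7$: $96(-6,23,62,111,170)$&$a\le5$: $96(30,71,122)$\\
&$(2,1)$&$a\le6$: $96(\mathbf6,38,80,132)$&$a\le5$: $96(\mathbf{24}^\dagger,62,110)$\\\hline
$(3,24)$&$(4,4)$&$a\le7$: $52(-7,58,145,254,385)$&$a\le6$: $52(65,154,265,398)$\\
$(3,34)$&$(4,4)$&$a\le7$: $36(\mathbf{36},236,500,828,1220)$&$a\le6$: $36(180,428,740,1116)$\\
$(4,18)$&$(4,4)$&$a\le8$: $320(-1,6,15,26,39)$&$a\le6$: $320(15,26,39)$\\
$(4,25)$&$(4,4)$&$a\le8$: $27(68,\mathbf{243},464,731,1044)$&$a\le6$: $27(324,563,848)$\\
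$(4,30)$&$(4,4)$&$a\le8$: $128(\mathbf{32},87,156,239,336)$&$a\le7$: $128(96,167,252,351)$
\end{tabular}
\end{center}

\end{document}
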